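\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[The geometric minimal model]{A short construction and characterization
of the geometric minimal model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\Sm}{\mathcal{S}m}
\newcommand{\Res}{\mathcal{R}es}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
Ishii and Milman proved that an analytic space $X$ has a greatest model
dominated by all non-singular spaces that are proper and surjective over $X$,
and that this \emph{geometric minimal model} is determined by rational curves.
We give simpler proofs of both results in their original generality. Existence
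follows from two applications of the Noether property of coherent sheaves. The
characterization follows from one explicit flip and from elimination of
indeterminacy on a surface. No contraction theorem and no flattening theorem
is used.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Among the resolutions of a surface singularity there is a smallest one. This
fails in dimension three, as the two small resolutions of an ordinary double
point show. Ishii and Milman \cite{IM} found a substitute by allowing the model
to be singular. They proved that every analytic space $X$ has a unique proper
bimeromorphic model $Y\to X$ with the following two properties:

\smallskip
(1) $Y$ is dominated by every non-singular space that is proper and surjective
over $X$;

(2) $Y$ dominates every model with property (1).
\smallskip

\noindent
They named it the \emph{geometric minimal model}, and showed that (1) is
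equivalent to a condition on rational curves:

\smallskip
(R) some proper bimeromorphic morphism $\tilde Y\to Y$ contracts all rational
curves lying in fibers of $\tilde Y\to X$.
\smallskip

\noindent
This paper gives simpler proofs of these results. All the theorems below are
due to Ishii and Milman.

In \S 2 we prove existence, in the general form of \cite[Theorem 2.3]{IM}. The
point is that a tower of models dominated by a fixed model $V$ is locally
stationary. In \cite{IM} the maps of the tower are first shown to become
finite, by induction on dimension or alternatively by means of the
Hilbert--Samuel functions of the fibers. Normalization and Zariski's Main
Theorem then lead to an ascending chain of coherent sheaves. We reach such a
chain at once, because the equivalence relations defined by the models are
decreasing analytic subsets of $V\times V$. This way of using equivalence
relations goes back to Cartan \cite{Ca}. The chain of structure sheaves, and
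the use of fiber products to compare two models, are taken from \cite{IM}.

In \S 3 we prove that (1) and (R) are equivalent, and that for $\dim X\ne2$ it
suffices to test (1) on resolutions \cite[3.2--3.6]{IM}. For
(1)$\Rightarrow$(R) we keep the plan of \cite{IM} and Fujiki \cite{Fu}, which is
to flip the curve. Their argument needs \cite[Lemma 5]{Fu}, to make the normal
bundle exactly $\cO(-1)\oplus\dots\oplus\cO(-1)$, and then a theorem
contracting a divisor to a non-singular space. Both can be dropped, because the
flipped space has to be non-singular at only one point of the flipped locus.
Very negative degrees will therefore do. One weighted blow-up of a point
produces them together with a linear neighbourhood of the curve, where the flip
is given by a formula. The linear coordinates come from comparison with a curve
having trivial normal bundle; a similar device is used for surfaces in
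\cite{FL}. The description of a flip by two $\bC^*$-quotients is standard
\cite{Re}, and it is applied to toric neighbourhoods of curves in \cite{ACM},
for example.

For (R)$\Rightarrow$(1), the proof in \cite{IM} dominates a modification by
blow-ups with non-singular centers, using Hironaka's flattening theorem
\cite{Hi2}. We add two arcs in a coordinate chart and so reduce to a surface.
The underlying fact, that the total transform of a non-singular point is
connected by rational curves, is classical in the algebraic case \cite{Mu}.

As in \cite{IM}, analytic spaces are complex, Hausdorff, countable at infinity,
reduced and irreducible. Their open subsets and analytic subsets may be
reducible. A \emph{modification} is a proper bimeromorphic morphism, and a
\emph{rational curve} is the image of a non-constant morphism from $\bP^1$.
We use the following classical results.

\smallskip
(A) Proper direct images of coherent sheaves are coherent. An increasing
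sequence of coherent subsheaves of a coherent sheaf is stationary on every
relatively compact open set; hence so is a decreasing sequence of analytic
subsets \cite[Chapters 10 and 5]{GR}.

(B) Every analytic space has a resolution which is an isomorphism over its
non-singular locus \cite{Hi1}, \cite{BM}.

(C) Every vector bundle on $\bP^1$ is a direct sum of line bundles \cite{Gr}.

(D) A compact submanifold whose normal bundle $N$ has $H^1(N)=0$ moves in a
family of compact submanifolds over a polydisc, whose tangent space at the
origin is mapped isomorphically onto $H^0(N)$ \cite{Ko}. A smooth proper family
of projective lines is locally trivial \cite{FG}.

(E) A meromorphic map from a germ of a non-singular surface becomes holomorphic
after finitely many blow-ups of points. (Resolve the graph and apply
\cite[Chapter III, \S 4]{BHPV}.)

\section{The construction of the greatest common factor}

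\begin{defn}
Let $\PS(X)$ be the category of analytic spaces proper and surjective over $X$,
with proper surjective $X$-morphisms. We write $W\ge Y$ if it contains a
morphism $W\to Y$. A \emph{common factor} of a subcategory $\cF$ is an object
$Y$ of $\PS(X)$ with $W\ge Y$ for all $W$ in $\cF$. It is the \emph{greatest
common factor} if also $Y\ge Z$ for all common factors $Z$.
\end{defn}

\begin{say}\label{basic}
A modification $Y\to X$ is an isomorphism over the complement $X^\circ$ of a
proper analytic subset. In any object $W$ of $\PS(X)$ the inverse image
$W^\circ$ of $X^\circ$ is dense, by irreducibility. We record three elementary
facts.

(a) An open subset of $W$ has at most one $X$-morphism to the modification $Y$.
Thus local $X$-morphisms to $Y$ glue. A global one is proper, and it is
surjective since its image contains $Y^\circ$. Two modifications that map to
each other over an open subset of $X$ are canonically isomorphic there.

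(b) For modifications $Y$ and $Y'$, both isomorphic over $X^\circ$, let
$Y\vee Y'$ be the closure of $X^\circ$ in $Y\times_XY'$. It is a modification,
and $W\ge Y\vee Y'$ if and only if $W\ge Y$ and $W\ge Y'$.

(c) If $Y$ is a modification and $Y\ge W$, then $W$ is a modification. Indeed,
$W^\circ\to X^\circ$ has a surjective section, which is its inverse.
\end{say}

\begin{thm}[{\cite[Theorem 2.3]{IM}}]\label{existence}
A subcategory $\cF$ of $\PS(X)$ containing a modification $V\to X$ has a
greatest common factor $Y$. It is a modification, and it is the only maximal
common factor up to isomorphism. If all objects of $\cF$ are normal, so is $Y$.
\end{thm}

The proof rests on one lemma.

\begin{lem}\label{tower}
Let $Y_1\le Y_2\le\cdots\le V$ be modifications of $X$, and let $U\subset X$ be
open and relatively compact. Then $Y_{i+1}\to Y_i$ is an isomorphism over $U$
for all large $i$.
\end{lem}

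\begin{proof}
Let $g_i\colon V\to Y_i$ be the given surjections. The analytic sets
\[
 R_i=\{(a,b)\in V\times V\mid g_i(a)=g_i(b)\}
\]
decrease. By (A) there is a $k$ such that $R_i=R_k$ over $U\times U$ for all
$i\ge k$. This says that $p_i\colon Y_i\to Y_k$ is injective over $U$. Being
proper and surjective, $p_i$ is a homeomorphism over $U$.

The sheaves $p_{i*}\cO_{Y_i}$, $i\ge k$, form an increasing sequence of
coherent subsheaves of the coherent sheaf $g_{k*}\cO_V$. By (A) again, this
sequence is stationary over $U$. So for large $i$ the morphism
$Y_{i+1}\to Y_i$ is, over $U$, a homeomorphism that identifies the structure
sheaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
The space $X$ is a common factor. By \ref{basic}, all common factors are
modifications, and they are closed under $\vee$.

Let $U\subset X$ be open and relatively compact. There is a common factor $Y_U$
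such that $Z\to Y_U$ is an isomorphism over $U$ for every common factor
$Z\ge Y_U$; otherwise we could build a sequence contradicting
Lemma~\ref{tower}. For an arbitrary common factor $Z$, apply this to
$Y_U\vee Z$. We find that
\[
 \text{over $U$, the space $Y_U$ maps to every common factor.}
\]
In particular $Y_U$ and $Y_{U'}$ map to each other over $U\cap U'$. By
\ref{basic}(a) the pieces $Y_U|_U$ glue to a reduced Hausdorff space $Y$, proper
over $X$, and the maps from $V$ glue to a surjection $V\to Y$. Hence $Y$ is
irreducible, and it is a modification by \ref{basic}(c). Locally over $X$, each
object of $\cF$ maps to $Y$, and $Y$ maps to each common factor. By
\ref{basic}(a) these maps glue, so $Y$ is the greatest common factor, and any
maximal common factor is isomorphic to it.

If the objects of $\cF$ are normal, their surjections onto $Y$ lift to the
normalization $Y^*$. Then $Y^*$ is a common factor, so $Y\ge Y^*\ge Y$ and
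$Y\cong Y^*$.
\end{proof}

\begin{defn}
Let $\Sm(X)\subset\PS(X)$ consist of the non-singular objects, of any
dimension, and let $\Res(X)\subset\Sm(X)$ consist of the resolutions of $X$. By
(B), Theorem~\ref{existence} applies to both. The \emph{geometric minimal
model} of $X$ is the normal modification that it yields for $\Sm(X)$.
\end{defn}

\section{Common factors and rational curves}

\noindent
A curve in a space over $X$ will be called \emph{vertical} if its image in $X$
is a point. We begin with a model flip, and with a lemma that reduces every
rational curve to this model.

\begin{say}\label{model}
For integers $r,d\ge2$ put $(b_1,\dots,b_r)=(d,\dots,d,d+1)$. Let $\bC^*$ act
on $\bC^2\times\bC^r$ by
\[
 \lambda\cdot(u,v,\xi_1,\dots,\xi_r)
 =(\lambda u,\lambda v,\lambda^{-b_1}\xi_1,\dots,\lambda^{-b_r}\xi_r),
\]
and set
\begin{align*}
 Q^-&=\{(u,v)\ne0\}/\bC^*, & C^-&=\{\xi=0\}\subset Q^-,\\
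 Q^+&=\{\xi\ne0\}/\bC^*,   & P^+&=\{u=v=0\}\subset Q^+.
\end{align*}
Then $Q^-\setminus C^-=Q^+\setminus P^+$.

The space $Q^-$ is the total space of $\bigoplus\cO(-b_i)$ over the line
$C^-\cong\bP^1$ with coordinate $\tau=u/v$. Its fiber coordinates are
$\eta_i=u^{b_i}\xi_i$ where $\tau\ne0$, and $\eta_i/\tau^{b_i}$ where
$\tau\ne\infty$.

The space $Q^+$ is a normal variety, covered by the cyclic quotients
$\{\xi_i=1\}/\mu_{b_i}$. It is non-singular at $w=[0,0,1,\dots,1]$, because
$d$ and $d+1$ are coprime and so the stabilizer is trivial there. For
$(u,v)\ne0$ and $\lambda\ne0$ we have
\begin{equation}
 [u,v,\lambda^{b_1},\dots,\lambda^{b_r}]=[\lambda u,\lambda v,1,\dots,1].
 \tag{$*$}
\end{equation}
As $\lambda\to0$, this point tends to $[u,v,0,\dots,0]$ in $Q^-$ and to $w$ in
$Q^+$.
\end{say}

\begin{lem}\label{linear}
Let $C$ be a rational curve in a manifold $M$ of dimension $r+1\ge3$. There are
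a modification $M_1\to M$ with $M_1$ non-singular, and a curve $C_1\subset M_1$
mapping onto $C$, such that the germ $(M_1,C_1)$ is isomorphic to $(Q^-,C^-)$
for some $d$.
\end{lem}

\begin{proof}
After blowing up points we may assume that $C\cong\bP^1$. By (C) its normal
bundle is $\bigoplus_{i=1}^r\cO(a_i)$. Choose coordinates $(t,x_1,\dots,x_r)$
centered at a point $o\in C$, in which $C=\{x=0\}$ and $\partial/\partial x_i$
spans the $i$-th summand along $C$. By rescaling, we may assume that the chart
contains $\{|t|\le2,\ |x_i|\le1\}$.

We first form an auxiliary manifold $M_0$. Remove
$K=\{|t|\le1,\ |x_i|\le1\}$ from $M$, and attach
\[
 \{(t,y)\mid |t|<2,\ |y_i|<\max(1,|t|)^{-a_i}\}
\]
along $1<|t|<2$ by $x_i=t^{a_i}y_i$. The result is Hausdorff, since the points
with $|t|=1$ in the new piece correspond to points of $K$. The disc $y=0$
completes $C\setminus K$ to a curve $C_0\cong\bP^1$. As
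$\partial/\partial y_i=t^{a_i}\partial/\partial x_i$, the $i$-th summand of the
normal bundle becomes $\cO(a_i)\otimes\cO(-a_io)\cong\cO$.

Thus $C_0$ has trivial normal bundle, and (D) gives a morphism
$\bP^1\times\Delta^r\to M_0$ which maps $\bP^1\times\{0\}$ isomorphically onto
$C_0$ with invertible differential along it. It is an open embedding once the
polydisc $\Delta^r$ is small. Let $(\tau,\eta)$ be its inverse, chosen so that
$\tau=0$ at $t=y=0$. A splitting of a trivial bundle on $\bP^1$ is constant, so
after a linear change of $\eta$ the vector $\partial/\partial\eta_i$ spans the
$i$-th summand. Near $t=y=0$ we then have
\[
 \tau=e_0(t)\,t+O(|y|),\qquad \eta_i=e_i(t)\,y_i+O(|y|^2),
\]
where $e_0,\dots,e_r$ are units.

Now take $d\ge2$ so large that all $m_i=a_i+b_i$ are positive. Blow up $M$ at
$o$ with weights $(1,m_1,\dots,m_r)$; that is, take the normalized blow-up of
the ideal $(t^m,x_1^{m/m_1},\dots,x_r^{m/m_r})$, where $m=\prod m_i$. The strict
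transform $C_1$ of $C$ meets the exceptional divisor at the origin of the first
chart, which is non-singular with coordinates $t$ and $z_i=x_i/t^{m_i}$. By (B)
there is a resolution $M_1$ of this blow-up that changes nothing near $C_1$.

The formula $y_i=t^{b_i}z_i$ for $|t|<2$ and the identity of $M\setminus K$
together map a neighbourhood of $C_1$ to $M_0$. This map takes $C_1$
bijectively onto $C_0$, and it is locally biholomorphic at every point of $C_1$
except $t=z=0$. Pull back $\tau$ and $\eta$ by it. Since $b_j\ge2$ and
$b_j+b_k\ge b_i$ for all $i,j,k$, near the remaining point we get
\[
 \tau=t\cdot(\text{unit}),\qquad
 \eta_i=t^{b_i}\bigl(e_i(t)\,z_i+O(|z|^2)\bigr).
\]
So $\tau$ and the $\eta_i/\tau^{b_i}$ are local coordinates there. In view of
the two charts of $Q^-$, the functions $\tau,\eta$ define a locally
biholomorphic map from a neighbourhood of $C_1$ to $Q^-$. It takes the compact
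curve $C_1$ bijectively onto $C^-$, so it is injective on a smaller
neighbourhood.
\end{proof}

\begin{thm}[{\cite[Theorems 3.2 and 3.3]{IM}}]\label{contract}
Let $\cF=\Sm(X)$, or let $\cF=\Res(X)$ and $\dim X\ne2$. If $Y$ is a common
factor of $\cF$ and $f\colon M\to X$ belongs to $\cF$, then the $X$-morphism
$g\colon M\to Y$ is constant on every vertical rational curve $C\subset M$.
\end{thm}

\begin{proof}
We may assume that $\dim M\ge3$. For $\Sm(X)$, replace $(M,C)$ by
$(M\times\bP^2,C\times\{\mathrm{pt}\})$; for $\Res(X)$ with $\dim X\le1$, there
are no vertical curves. By Lemma~\ref{linear} we may also assume that the germ
$(M,C)$ is $(Q^-,C^-)$.

The invariant function $\rho=(|u|+|v|)\sum_i|\xi_i|^{1/b_i}$ is continuous on
$Q^-$ and on $Q^+$, with zero sets $C^-$ and $P^+$. It is proper on both, as
one sees by scaling its first or second factor to $1$. For small $\varepsilon$
we can therefore replace the neighbourhood $\{\rho<\varepsilon\}\subset Q^-$ of
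$C$ by $\{\rho<\varepsilon\}\subset Q^+$. This gives a normal analytic space
\[
 M'=(M\setminus C)\cup P^+ .
\]
Extend $f$ from $M\setminus C$ to $M'$ by sending $P^+$ to the point $f(C)$.
The sets $\{\rho\le\delta\}$ form bases of compact neighbourhoods of $C$ and of
$P^+$, so the extension is continuous, proper and surjective. It is holomorphic
by Riemann's extension theorem, and it is a modification if $f$ is one.

Let $M^+\to M'$ be a resolution as in (B). It changes nothing on
$M\setminus C$ or near $w$. Since $M^+$ belongs to $\cF$, there is an
$X$-morphism $g^+\colon M^+\to Y$, and $g^+=g$ on $M\setminus C$ by
\ref{basic}(a). Letting $\lambda\to0$ in $(*)$ gives
\[
 g([u,v,0,\dots,0])=g^+(w)\qquad\text{for all }(u,v)\ne0.
\]
Hence $g$ is constant on $C$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.4]{IM}}]\label{converse}
A modification $Y\to X$ satisfying {\rm (R)} is a common factor of $\Sm(X)$.
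\end{thm}

\begin{proof}
Let $\tilde Y$ be as in (R), and let $\tilde Y\to X$ be an isomorphism over
$X^\circ$. Given $M$ in $\Sm(X)$, let $Z$ be the closure of $M^\circ$ in
$M\times_X\tilde Y$. It comes with a modification $\pi\colon Z\to M$ and a
morphism $q\colon Z\to\tilde Y\to Y$. It is enough to show that $q$ is constant
on the fibers of $\pi$. For then, $\pi$ being proper, $q$ descends to a
continuous map $M\to Y$. This map is holomorphic on $M^\circ$, and hence
everywhere by Riemann's extension theorem.

Suppose that $\pi(z_1)=\pi(z_2)$. For $j=1,2$ choose a holomorphic arc
$\gamma_j\colon(\bC,0)\to(Z,z_j)$ with $\gamma_j(s)\in Z^\circ$ for $s\ne0$.
In a chart of $M$ centered at $\pi(z_1)$, put
\[
 h(s_1,s_2)=\pi\gamma_1(s_1)+\pi\gamma_2(s_2).
\]
The germ $h\colon(\bC^2,0)\to M$ sends the punctured axes into $M^\circ$, so
$\pi^{-1}\circ h$ is a meromorphic map to $Z$. By (E) it becomes a morphism
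$H\colon S\to Z$ on a surface $S$ obtained from $(\bC^2,0)$ by blowing up
points.

The fiber $E\subset S$ over the origin is a point or a connected union of
projective lines. The image in $\tilde Y$ of each line is a point or a vertical
rational curve, so $q(H(E))$ is a single point by (R). On the strict transform
of the $s_j$-axis, $H$ equals $\gamma_j$. Therefore $z_1,z_2\in H(E)$, and
$q(z_1)=q(z_2)$.
\end{proof}

\begin{cor}[{\cite[Corollary 3.5 and Theorem 3.6]{IM}}]
The geometric minimal model is the greatest modification of $X$ satisfying
{\rm (R)}. If $\dim X\ne2$, it is also the greatest common factor of $\Res(X)$.
\end{cor}

\begin{proof}
Let $\cF$ be as in Theorem~\ref{contract}. If $Y$ is a common factor of $\cF$,
that theorem applied to a resolution $\tilde Y\to Y$ gives (R). Conversely, a
modification satisfying (R) is a common factor of $\Sm(X)$ by
Theorem~\ref{converse}, and hence of $\cF$. So for either choice of $\cF$ the
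common factors are exactly the modifications satisfying (R). The assertions now
follow from Theorem~\ref{existence}.
\end{proof}

\end{document}
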